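\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\title{Tropical trigonal curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Melo and Zheng that a $3$-edge connected metric graph carries a divisor of degree $3$ and positive rank exactly when one of its tropical modifications has a non-degenerate harmonic morphism of degree $3$ to a tree. The morphism is built one edge of the tree at a time, from a single lemma about the complement of the divisor. Loops and graphs with few vertices need no separate treatment, and the proof works in degree $d$ for all $d$-edge connected metric graphs.
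\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{gonality} of a smooth projective curve can be read either from its divisors of positive rank or from its maps to $\mathbb P^1$. Both have counterparts on graphs, namely the divisor theory and the harmonic morphisms of Baker and Norine~\cite{BN07,BN09}, and both extend to metric graphs. The fibres of a non-degenerate harmonic morphism to a tree still have positive rank. The converse holds in degree $2$, by work of Chan~\cite{Chan}, but an example of Luo~\cite[Example 5.13]{ABBR} shows that it fails in degree $3$, even if trees may be glued to the source.

Edge connectivity restores the converse. For graphs without edge lengths, this was shown in degree $3$ by Aidun, Dean, Morrison, Yu and Yuan~\cite{ADMYY}, who also point to a result of Corry and Steiner in every degree~\cite[Theorem 10.24]{CP}. For metric graphs it is the main theorem of Melo and Zheng~\cite{MZ}.

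\begin{theo}[{\cite[Theorem 1.1]{MZ}}]\label{th:main}
For a $3$-edge connected metric graph $\Gamma$, whose canonical loopless model we denote by $(G_-,l_-)$, conditions A and B below are equivalent.
\begin{itemize}
\item[A.] Either $|V(G_-)|\in\{2,3\}$, or some tropical modification of $\Gamma$ has a non-degenerate harmonic morphism of degree $3$ to a metric tree.
\item[B.] $\Gamma$ carries a divisor of degree $3$ and rank at least $1$.
\end{itemize}
\end{theo}

They have since extended it, by a similar construction, to all metric graphs other than necklaces~\cite{MZ2}. Mascuch and Teixidor i Bigas~\cite{MT} proved the equivalence in every degree for a different class, the graphs of pseudocompact type.

The proof of $B\Rightarrow A$ in~\cite{MZ}, like the one in~\cite{ADMYY}, constructs the target as a quotient. One shows that each vertex lies in a unique suitable representative of the divisor, that these representatives have disjoint supports, and that neighbouring ones are joined by a cut made of three edges of equal length. One then deduces that the quotient is a tree and that the quotient map is harmonic. Loops are handled afterwards, using Dhar's burning algorithm and a classification of the relevant graphs with two or three vertices.

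In this paper we replace these steps by one lemma and one induction. Think of the divisor as three chips, no two of them inside the same edge, and let $U$ be a component of their complement. Lemma~\ref{lm:key} says that either $U$ is a segment between two chips, or there are exactly three ways into $U$, one for each chip. In the first case we fold the segment. In the second we push the chips into $U$ until one of them reaches a vertex, and repeat. Each step contributes one edge to the target, which is therefore a tree by construction, and the three edges above it are the tracks of the chips, which gives harmonicity. The argument uses only the definitions, and it proves more.

\begin{theo}\label{th:general}
Let $d\geq2$ and let $D$ be a divisor of degree $d$ and rank at least $1$ on a $d$-edge connected metric graph $\Gamma$. Then some tropical modification of $\Gamma$ has a non-degenerate harmonic morphism of degree $d$ to a metric tree, which is an isometry on every edge and whose fibres are linearly equivalent to $D$.
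\end{theo}

In particular, the alternative $|V(G_-)|\in\{2,3\}$ can be deleted from Theorem~\ref{th:main}. We also recover the sharper result for loopless graphs, \cite[Theorem 3.3 and Corollary 3.11]{MZ}, in which no modification is needed (Corollary~\ref{co:strict}).

Several ingredients are borrowed. The normalization of the divisor is a variant of the admissible representatives of~\cite{MZ}. Looking at the minimum locus of a rational function is standard, see~\cite[Lemma 3.1]{Chan}, and the fact that edge connectivity forces all chips to move together is also the basis of~\cite{ADMYY,MZ}. Folding a segment at the cost of adding leaves appears in~\cite{CKK} and~\cite[Proposition 2.4]{MZ}. The recursion on the components of the complement follows the pattern by which Bodlaender, van Dobben de Bruyn, Gijswijt and Smit~\cite{BDGS} turn a divisor of positive rank on a finite graph into a tree decomposition. Our contribution is to observe that, through Lemma~\ref{lm:key}, such a recursion produces the harmonic morphism itself.

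Section~\ref{sc:prelim} fixes the definitions and proves the easy implication $A\Rightarrow B$. Section~\ref{sc:proof} proves Theorem~\ref{th:general}, and with it $B\Rightarrow A$.

\section{Preliminaries}\label{sc:prelim}

Our conventions agree with those of~\cite{MZ}.

\subsection{Metric graphs}

A \textbf{metric graph} $\Gamma$ is the metric space obtained from a finite graph $G$, with loops and multiple edges allowed, by giving each edge $e$ a length $l(e)>0$. The pair $(G,l)$ is a \textbf{model} of $\Gamma$. Metric graphs are connected unless we say otherwise. A \textbf{tropical modification} of $\Gamma$ is the result of gluing finitely many metric trees to $\Gamma$, each at one point.

From now on $\Gamma$ has genus at least $2$, as the definition of the canonical model requires. It is then a tropical modification of a unique subgraph $\Gamma_0$ without points of valence $1$. The \textbf{canonical model} $(G_0,l_0)$ is the model of $\Gamma_0$ whose vertices are its points of valence at least $3$. Adding a vertex at the midpoint of every loop gives the \textbf{canonical loopless model} $(G_-,l_-)$.

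We call $\Gamma$ \textbf{$d$-edge connected} if $G_0$ cannot be disconnected by deleting fewer than $d$ edges. Equivalently, every non-empty proper subset of $V(G_0)$ is joined to its complement by at least $d$ edges.

\subsection{Harmonic morphisms}

Let $T$ be a metric tree with at least one edge. A \textbf{morphism} $\varphi\colon\Gamma\to T$ is a continuous map which, in given models, sends vertices to vertices, and either contracts an edge $e$ or maps it linearly onto an edge, stretching it by an integer factor $\mu_\varphi(e)\geq1$. It is \textbf{harmonic} if, for each vertex $x$, the number
\[
m_\varphi(x)=\sum_{e\ni x,\ \varphi(e)=e'}\mu_\varphi(e)
\]
is the same for all edges $e'$ at $\varphi(x)$. It is \textbf{non-degenerate} if, in addition, it contracts no loop and $m_\varphi(x)\geq1$ at every vertex. The \textbf{degree} of a harmonic morphism is $\sum_{\varphi(e)=e'}\mu_\varphi(e)$, for any edge $e'$ of $T$. For $x$ inside an edge $e$ we put $m_\varphi(x)=\mu_\varphi(e)$, or $m_\varphi(x)=0$ if $e$ is contracted.

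\subsection{Divisors}

A \textbf{divisor} is a finite integer combination of points of $\Gamma$. We view an effective divisor $x_1+\dots+x_d$ as $d$ \textbf{chips}, several of which may occupy the same point. A \textbf{rational function} $f\colon\Gamma\to\mathbb R$ is continuous and piecewise linear, with finitely many pieces and integer slopes. The coefficient of $\ddiv(f)$ at $x$ is the sum of the outgoing slopes of $f$ at $x$, and $D\sim D'$ means that $D-D'=\ddiv(f)$ for some $f$. A divisor $D$ has \textbf{rank at least $1$} if for every $p\in\Gamma$ there is $D'\sim D$ with $D'\geq p$.

\begin{rema}\label{rk:slide}
Sliding two chips along one edge, by the same distance and in opposite directions, preserves the class of a divisor. To see this, use the function with slopes $1$ and $-1$ on the two tracks and slope $0$ elsewhere.
\end{rema}

\begin{rema}\label{rk:mod}
Let $\rho\colon\Gamma'\to\Gamma$ be the retraction of a tropical modification. Then $p\sim\rho(p)$ for all $p\in\Gamma'$. Moreover, $\rho_*\ddiv(f)=\ddiv(f|_\Gamma)$ and $\ddiv(h\circ\rho)=\ddiv(h)$ for rational functions $f$ on $\Gamma'$ and $h$ on $\Gamma$. Hence a divisor $D$ on $\Gamma'$ is equivalent to $\rho_*D$, and it has rank at least $1$ if and only if $\rho_*D$ has rank at least $1$ on $\Gamma$.
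\end{rema}

\subsection{Gonality}

\begin{defin}
We call $\Gamma$ \textbf{$d$-gonal} if one of its tropical modifications has a non-degenerate harmonic morphism of degree $d$ to a metric tree, and \textbf{divisorially $d$-gonal} if it carries a divisor of degree $d$ and rank at least $1$.
\end{defin}

For $d=3$, the next lemma is the implication $A\Rightarrow B$ of Theorem~\ref{th:main}. The argument is the known one, from~\cite{Chan} and~\cite[Lemma 2.10]{MZ}.

\begin{lemm}\label{lm:easy}
If $|V(G_-)|\leq d$ or $\Gamma$ is $d$-gonal, then $\Gamma$ is divisorially $d$-gonal.
\end{lemm}

\begin{proof}
By Remark~\ref{rk:mod}, we may look for the divisor on $\Gamma_0$ or on a tropical modification of $\Gamma$. By Remark~\ref{rk:slide}, if $p$ lies on an edge $uv$, then $u+v\sim p+p'$ for some point $p'$. So if $|V(G_-)|\leq d$, any $d$ chips on $\Gamma_0$ which occupy all of $V(G_-)$ form a divisor of rank at least $1$.

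Now let $\varphi\colon\Gamma'\to T$ be non-degenerate and harmonic of degree $d$. Its fibres $\varphi^*(t)=\sum_{\varphi(x)=t}m_\varphi(x)\,x$ are effective of degree $d$. Harmonicity gives $\ddiv(h\circ\varphi)=\varphi^*\ddiv(h)$, and any two points of $T$ are equivalent, so all fibres are equivalent. A point $p\in\Gamma'$ with $m_\varphi(p)\geq1$ lies in the support of a fibre. Any other point $p$ lies on a contracted edge $uv$ with $u\neq v$, and then $\varphi^*(\varphi(p))\geq u+v\sim p+p'$. Hence the fibres have rank at least $1$.
\end{proof}

\section{From divisors to harmonic morphisms: the \texorpdfstring{$d$}{d}-edge connected case}\label{sc:proof}

Let $d\geq2$ and let $\Gamma$ be $d$-edge connected. Until the proof of Theorem~\ref{th:general} we assume that $\Gamma=\Gamma_0$, and we write $V=V(G_0)$.

\subsection{The complement of a divisor}

\begin{defin}
An effective divisor of degree $d$ and rank at least $1$ is \textbf{admissible} if it has at most one chip in the interior of each edge of $G_0$.
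\end{defin}

Every divisor of degree $d$ and rank at least $1$ is equivalent to an admissible one. Indeed, take an effective representative with as many chips on $V$ as possible: two chips inside one edge could be slid apart until one of them reached $V$.

For an open set $W\subset\Gamma$ with finite boundary, let $\partial W$ be the divisor whose coefficient at $x\notin W$ is the number of directions at $x$ pointing into $W$, and which is zero on $W$. Its support is the boundary of $W$, and its degree is the number of ways into $W$.

\begin{lemm}\label{lm:key}
Let $D$ be admissible and let $U$ be a connected component of $\Gamma\setminus\Supp(D)$. Then one of the following holds.
\begin{itemize}
\item[(a)] $U$ is an open segment in an edge of $G_0$, and its endpoints $x,y$, possibly equal, satisfy $x+y\leq D$.
\item[(b)] There are segments $[x_i,v_i]$, $i=1,\dots,d$, of positive length and in distinct edges of $G_0$, such that $v_i\in V$, $(x_i,v_i]\subset U$ and $\partial U=D=x_1+\dots+x_d$.
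\end{itemize}
\end{lemm}

\begin{proof}
Pick $p\in U$ and a rational function $f$ with $D-\ddiv(f)\geq p$. Let $M$ be the set where $f$ attains its minimum. At a point of $M$, all outgoing slopes are non-negative, and those leaving $M$ are at least $1$. Since $\ddiv(f)\leq D$ and $\ddiv(f)(p)<0$, we get
\[
\partial(\Gamma\setminus M)\leq D\qquad\text{and}\qquad p\notin M.
\]
It follows that $M$ meets $V$. Otherwise a component of $M$ would be a point or a closed segment inside an edge, and the two directions leaving it would put two chips of $D$ inside that edge.

Let $W$ be the component of $\Gamma\setminus M$ containing $p$. Then $\partial W\leq D$, so the connected set $U$ avoids the boundary of $W$, and therefore $U\subset W$.

Suppose that $W$ does not meet $V$. Then $W$ and $U$ are open segments in an edge. Either $U=W$, and then $x+y=\partial W\leq D$, or $U$ is a proper subsegment, and then $x,y$ are distinct points of $\Supp(D)$. In both cases (a) holds.

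Suppose that $W$ meets $V$. As $M$ does too, there are $d$ distinct edges $e_i$ of $G_0$ with one endpoint $v_i$ in $W$ and the other outside $W$. Follow $e_i$ from $v_i$ up to the first point $x_i\notin W$. This exhibits $d$ distinct ways into $W$, so
\[
x_1+\dots+x_d\leq\partial W\leq D.
\]
As $\deg D=d$, both inequalities are equalities. In particular $W$ contains no chip, so $U=W$ and (b) holds.
\end{proof}

\subsection{Construction of the morphism}

The induction passes through subgraphs $X\subset\Gamma$ which may be disconnected and may have isolated points. We therefore record the multiplicities as part of the data.

\begin{defin}\label{def:cover}
Let $D$ be an effective divisor supported on $X$. A \textbf{$D$-cover} for $X$ consists of a graph $X'$ obtained by gluing metric trees to $X$, a metric tree $T$ with a root vertex $t_0$, a map $\varphi\colon X'\to T$, and an integer $m(x)\geq1$ for each vertex $x$ of $X'$, such that, in the chosen models:
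\begin{itemize}
\item[(i)] $\varphi$ sends vertices to vertices, and each edge isometrically onto an edge;
\item[(ii)] for each vertex $x$, every edge at $\varphi(x)$ is the image of exactly $m(x)$ edges at $x$;
\item[(iii)] $\sum_{\varphi(x)=t_0}m(x)\,x=D$.
\end{itemize}
\end{defin}

A $D$-cover for $\Gamma$ is a non-degenerate harmonic morphism from a tropical modification of $\Gamma$, with $m_\varphi=m$. It has $D$ as a fibre, so its degree is $\deg D$.

\begin{prop}\label{prp:cover}
Let $D$ be admissible and let $U$ be a union of connected components of $\Gamma\setminus\Supp(D)$. Then there is a $D$-cover for $U\cup\Supp(D)$.
\end{prop}

\begin{proof}
We use induction on $|U\cap V|$. If $U=\emptyset$, take $T=\{t_0\}$ and $m=D$. If we have a $D$-cover for each component of $U$, we glue the sources along $\Supp(D)$ and the trees at their roots. The result is a $D$-cover, because $m=D$ on $\Supp(D)$ in all of them. So we may assume that $U$ is connected, and apply Lemma~\ref{lm:key}. The two cases are drawn in Figure~\ref{fg:steps}.

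\smallskip
\emph{Case (a): fold.} Let $2\ell$ be the length of $U$. Attach a leaf of length $\ell$ at each of the $d-2$ chips of $D-x-y$. Map these leaves and the two halves of $U$ isometrically onto $T=[0,\ell]$, sending $\Supp(D)$ to the root $0$. Exactly $D(z)$ edges start at each $z\in\Supp(D)$. So this is a $D$-cover, with $m=2$ at the midpoint of $U$ and $m=1$ at the tips of the leaves.

\smallskip
\emph{Case (b): push.} Let $\ell$ be the least of the lengths of the $[x_i,v_i]$, and let $[x_i,x_i']$ be the initial part of $[x_i,v_i]$ of length $\ell$. Put
\[
D'=x_1'+\dots+x_d',\qquad U'=U\setminus\bigcup_{i=1}^d\,(x_i,x_i'].
\]
These $d$ segments are the only ways into $U$. Hence the function which is $0$ outside $U$, rises with slope $1$ along each $[x_i,x_i']$ and equals $\ell$ on $U'$ is continuous. Its divisor is $D-D'$, so $D'\sim D$. The segments lie in distinct edges, so $D'$ is admissible.

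The open set $U'$ is disjoint from $\Supp(D')$ and, again because there is no other way into $U$, its boundary lies in $\Supp(D')$. It is therefore a union of components of $\Gamma\setminus\Supp(D')$. Also $|U'\cap V|<|U\cap V|$, since $x_i'=v_i$ for some $i$. By induction there is a $D'$-cover for $U'\cup\Supp(D')$, with target $T'$ and root $t_0'$.

The graph $U\cup\Supp(D)$ is obtained from $U'\cup\Supp(D')$ by adding the points of $\Supp(D)$ and the $d$ edges $[x_i,x_i']$. Add to $T'$ a new root $t_0$ and an edge $[t_0,t_0']$ of length $\ell$, and map each $[x_i,x_i']$ isometrically onto it. Exactly $D'(z)=m(z)$ of the new edges end at each $z$ over $t_0'$, and exactly $D(z)$ of them start at each $z$ over $t_0$. Setting $m=D$ on $\Supp(D)$, we obtain a $D$-cover.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\node at (-1.1,2.1) {(a)};
\draw[blue] (0,2)--(1.6,1.6)--(0,1.2);
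\draw[blue,dashed] (0,0.4)--(1.6,0.4);
\draw[blue] (0,-0.7)--(1.6,-0.7);
\draw[->] (0.8,0.15)--(0.8,-0.45);
\foreach \a/\b in {0/2,0/1.2,0/0.4,1.6/1.6,1.6/0.4,0/-0.7,1.6/-0.7}
  {\fill (\a,\b) circle (1.3pt);}
\node[left] at (0,2) {$x$};
\node[left] at (0,1.2) {$y$};
\node[left] at (0,-0.7) {$t_0$};
\node[above] at (1,1.78) {$U$};
\begin{scope}[xshift=5.5cm]
\node at (-1.2,2.1) {(b)};
\fill[gray!20] (1.6,0.25) rectangle (3.4,2.15);
\node at (2.75,1.2) {$U'$};
\foreach \b/\n in {2/1,1.2/2,0.4/3}{
  \draw[blue] (0,\b)--(1.6,\b);
  \fill (0,\b) circle (1.3pt);
  \fill (1.6,\b) circle (1.3pt);
  \node[left] at (0,\b) {$x_{\n}$};
  \node[above left] at (1.65,\b) {$x_{\n}'$};}
\draw[blue] (0,-0.7)--(1.6,-0.7);
\draw[gray] (3.2,-0.35)--(1.6,-0.7)--(3.2,-1.05);
\fill (0,-0.7) circle (1.3pt);
\fill (1.6,-0.7) circle (1.3pt);
\draw[->] (0.8,0.15)--(0.8,-0.45);
\node[left] at (0,-0.7) {$t_0$};
\node[below] at (1.6,-0.7) {$t_0'$};
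\node at (3.4,-0.7) {$T'$};
\end{scope}
\end{tikzpicture}
\caption{Folding and pushing for $d=3$. The blue edges have length $\ell$, and the dashed one is an added leaf.}\label{fg:steps}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:general}]
By Remark~\ref{rk:mod}, we may replace $D$ by an equivalent admissible divisor on $\Gamma_0$. Proposition~\ref{prp:cover}, with $U=\Gamma_0\setminus\Supp(D)$, gives a $D$-cover $\varphi$ for $\Gamma_0$. If $\Gamma=\Gamma_0$, we are done.

Otherwise we restore, one at a time, the trees of $\Gamma$ hanging from $\Gamma_0$. Let $S$ be such a tree, attached at $p$, and subdivide the source and the target so that $p$ is a vertex. Glue one copy of $S$ to the target at $\varphi(p)$, and $m(x)$ copies to the source at each $x$ over $\varphi(p)$. Map the latter identically onto the former. This preserves (i)--(iii), with $m=1$ at all new vertices. Since $m(p)\geq1$, one of the copies at $p$ can be identified with $S$ itself. In the end we have a $D$-cover for $\Gamma$.
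\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $d=3$ in Lemma~\ref{lm:easy} and Theorem~\ref{th:general}.
\end{proof}

\begin{example}
Let $\Gamma$ consist of two vertices $u,v$ joined by three edges of lengths $a<b<c$, and let $D=3u$. Pushing by $a$ gives $D'=v+p+q$, where $p$ and $q$ lie on the edges of lengths $b$ and $c$. What remains are the segments $(p,v)$ and $(q,v)$. Folding them adds a leaf at $q$ and a leaf at $p$, respectively. The target is a star with three edges, of lengths $a$, $(b-a)/2$ and $(c-a)/2$.
\end{example}

\subsection{The loopless case}

Leaves are added only when a segment is folded, and a segment with distinct endpoints can be contracted instead.

\begin{coro}\label{co:strict}
Suppose that $\Gamma=\Gamma_0$ is $d$-edge connected and divisorially $d$-gonal, and that $G_0$ has no loops and more than $d$ vertices. Then $\Gamma$ itself has a non-degenerate harmonic morphism of degree $d$ to a metric tree.
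\end{coro}

\begin{proof}
In Definition~\ref{def:cover}(i), allow edges with distinct endpoints to be contracted. Run the proof of Proposition~\ref{prp:cover} for an admissible $D$ and $U=\Gamma\setminus\Supp(D)$. In case (a) we now have $x\neq y$, so we may contract the edge $[x,y]$ and take $T=\{t_0\}$ and $m=D$. The other steps are unchanged, and nothing is glued to $\Gamma$. As $|V|>d$, some vertex lies outside $\Supp(D)$, so case (b) occurs and the final tree has an edge. Conditions (ii) and (iii) then say that the morphism is harmonic, non-degenerate and of degree $d$.
\end{proof}

\end{document}
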